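# A short proof that the four notions of a braided open book agree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bode proved that four notions of a braided open book in $S^3$ are equivalent: generalised exchangeability, mutual braiding, lifting from a Hopf braid axis, and P-fiberedness. His proof rests on a theorem of Rampichini and on the combinatorics of her labelled diagrams. We give a short proof that uses neither. The intersection arcs of the pages of two open books match points near one binding with points near the other. This matching determines the braid, and, used as a gluing map, it produces the required loop of polynomials.

## 1. Introduction

### Definitions and statement

We work in the smooth oriented category, with $S^1=\mathbb R/2\pi\mathbb Z$. An *open book* $(L,\Psi)$ is a fibration $\Psi:S^3\setminus L\to S^1$ that equals $\arg w$ on a tubular neighbourhood $L\times\{|w|<1\}$ of the link $L$. An *unbook* is an open book whose pages are discs. A link is *braided* relative to an open book if it misses the binding and is positively transverse to the pages.

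The standard unbook in $S^3=\{|u|^2+|v|^2=1\}$ has binding $O=\{v=0\}$ and fibration $\Phi=\arg v$. We identify $S^3\setminus O$ with $\mathbb C\times S^1$ using coordinates $(z,t)$. Here $t=\arg v$, and $z$ is a radial rescaling of $u$, chosen so that $|z|=e^{1/|v|}$ near $O$.

The four properties of an open book $(L,\Psi)$ studied in [Bo] are the following.

**(B1) Generalised exchangeability.** There is an unbook $(O,\Phi)$ such that $L$ is braided relative to $(O,\Phi)$ and $O$ is braided relative to $(L,\Psi)$.

**(B2) Mutual braiding.** Property (B1) holds, and each of $\Psi,\Phi$ restricts to a Morse function without local extrema on every page of the other.

**(B3) Lifting from a Hopf $n$-braid axis.** There are a simple branched cover $\pi:S^3\to S^3$ of degree $n$, with branch link $C$, and a Hopf link $\alpha\cup\beta$ such that:

- $L=\pi^{-1}(\alpha)$, with braid axis $\pi^{-1}(\beta)$;
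- $\alpha\cup C$ is braided relative to an unbook with binding $\beta$, and $C$ has $n-1$ strands;
- $\beta\cup C$ is braided relative to an unbook with binding $\alpha$.

As in [Bo], the orientation of $C$ is chosen separately for the last two conditions.

**(B4) P-fiberedness.** There is a loop $g=(g_t)_{t\in S^1}$ of monic polynomials of degree $n$ with simple roots such that $L=L_g:=\{(z,t):g_t(z)=0\}$ and $\arg g:(\mathbb C\times S^1)\setminus L_g\to S^1$ is a fibration.

**Theorem 1** (Bode [Bo, Theorem 1.1]). *If an open book in $S^3$ has one of the properties* (B1)–(B4)*, then it can be isotoped to have any other. The conjugacy class of the braid represented by the binding is unchanged.*

### The known proof

Property (B1) is due to Morton and Rampichini [MR, Ra], and (B2) to Rudolph [Ru]. Properties (B3) and (B4) are due to Bode, the former inspired by Montesinos and Morton [MM]. The only proof of Theorem 1 known to me is the one in [Bo]. It has two substantial steps.

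1. **(B1)⇒(B2)** is quoted from Rampichini [Ra]. She turns the graphic of tangencies between the pages into a diagram labelled by band generators. She then rebuilds a fibration from the diagram through a film of singular foliations. (My description follows [MR].)
2. **(B2)⇒(B4)** is proved in [Bo, §5]. Bode translates the labels into cacti of polynomials and compares the band relations with the changes of a cactus. He lifts a loop of critical values using the covering theorem of Beardon, Carne and Ng [BCN]. He then closes up the lifted path, perturbs it to restore monotonicity, and identifies the braid from the diagram.

### What is new

We replace both steps by one direct proof of **(B1)⇒(B4)**. Rampichini's theorem is then a consequence. The proof uses a single object, the *matching* $\sigma$, which records which endpoints are joined by the arcs of intersection of two pages.

- The matching determines the braid, because cutting along the arcs leaves a disc (§3).
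- The matching jumps along monotone curves (§4).
- Gluing two covering spaces by the matching gives the polynomials (§5). They are uniquely normalised, so they automatically form a loop.

No band generators, band relations, films or cacti are needed. Nor are the realisation theorem for labelled diagrams and the covering theorem of [BCN].

Several ideas are borrowed. Extracting a curve without cusps from the graphic is Rampichini's strategy, and our curve $\Delta$ plays the role of her diagram. Reading such a curve as the arguments of critical values, with moduli resolving the crossings, is Bode's idea. The elementary implications in §2 are essentially his, with the smoothness along the axis made explicit.

### Tools

Besides textbook facts on surfaces, coverings and Riemann surfaces, we use two classical results.

**(U)** *Two open books in $S^3$ with the same oriented binding are isotopic, by an isotopy preserving the binding.* This follows from [Wa, Ce1, LB]; see [EN, §4] and the introduction of [GG].

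We use (U) only to standardise an unbook and to pass from bindings to open books. Such a passage is unavoidable, since (B3) and (B4) mention only the binding.

**(G)** [Ce2] *In a generic one-parameter family of functions on a compact surface, with no critical points near the boundary, each level of each function contains at most one critical point, and that point is nondegenerate, with finitely many exceptions. An exceptional level contains either a single birth–death point, or exactly two nondegenerate critical points whose curves of critical values cross transversally.*

This is a transversality statement, and it holds equally for circle-valued functions.

## 2. The elementary implications

Suppose that $\Psi$ has a nondegenerate critical point on a page of $\Phi$. By the Morse lemma with parameters, there are local coordinates $(\xi,\eta,t)$ with
$$\Phi=t,\qquad \Psi=f(t)\pm\xi^2\pm\eta^2,\qquad f'\neq0. \tag{1}$$
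Here $f'\ne0$ because $\Psi$ is a submersion. Solving for $t$ shows that the point is also a nondegenerate critical point of $\Phi$ on the page of $\Psi$. It is a saddle for both functions or an extremum for both.

**(B2)⇒(B1)** holds by definition.

**(B3)⇒(B1).** Compose the two unbook fibrations with $\pi$. The composites are submersions because $C$ is transverse to the pages. Near $\alpha\cup\beta$ the cover is unbranched. So the composites are open books, and the binding of each is braided relative to the other.

A page with boundary $\pi^{-1}(\beta)$ is connected, as is every page of an open book in $S^3$. Its Euler characteristic is $n-(n-1)=1$, so it is a disc. By (U), the other composite is isotopic to the given open book.

**(B4)⇒(B3) and (B2).** Call a loop $g$ of monic polynomials of degree $n$ *monotone* if each $g_t$ has $n-1$ distinct nonzero critical values $\lambda_j(t)$, and $\frac d{dt}\arg\lambda_j$ never vanishes.

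The map $\arg g$ is a submersion exactly when $\partial_t\arg g\neq0$ on the compact set $\{\partial_zg=0\}$. This is a $C^1$-open condition on the loop. Polynomials with fewer than $n-1$ distinct critical values form a proper complex algebraic subset, which a generic loop avoids. At a simple critical point we have $\partial_t\arg g=\frac d{dt}\arg\lambda_j$. So a small perturbation makes the loop in (B4) monotone, and it changes $L_g$ only by an isotopy through closed braids.

Let $g$ be monotone, and put $\pi_g(z,t)=(g_t(z),t)$. Near $O$ write $g_t(z)=z^ne^{\delta}$ with $\delta$ small. Since $|z|^{-1}=e^{-1/|v|}$, the function $\delta$ extends smoothly over $O$ and vanishes there to infinite order. In the coordinates $(\theta,v)$, where $\theta=\arg u$,
$$\pi_g(\theta,v)=\Big(n\theta+\operatorname{Im}\delta,\ \frac{v}{n+|v|\operatorname{Re}\delta}\Big).$$
So $\pi_g$ extends over $O$ as a local diffeomorphism. It is therefore a simple branched cover of $S^3$ with branch link $C=\{(\lambda_j(t),t)\}$. By monotonicity, $C$ is transverse to the pages of both $\arg u$ and $\arg v$. This gives (B3), with $\alpha=\{u=0\}$ and $\beta=O$.

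The two unbooks pull back to $\Phi$ and to an open book $(L_g,\Psi_g)$ extending $\arg g$. As shown above, this pair satisfies (B1). The critical points of $\arg g_t=\operatorname{Im}\log g_t$ are nondegenerate saddles, so (1) gives (B2) for $\Psi_g$. By (U), every open book with binding $L_g$ is isotopic to this one.

Since $O$ is transverse to the pages of $\Psi_g$, the restriction $\arg g$ is also a fibration. Hence *every monotone loop satisfies* (B4).

## 3. The matching determines the braid

It remains to prove (B1)⇒(B4). Assume (B1). After an ambient isotopy, the unbook is the standard one. Let $n=\operatorname{lk}(L,O)$.

By transversality, $(w,\Phi)$ are local coordinates near $L$, and $(\Psi,v)$ are local coordinates near $O$. Remove thin tubes $|w|<\varepsilon$ and $|v|<\varepsilon$. What remains is a compact manifold $M$ with boundary $E_0\sqcup E_1$, where $E_0$ surrounds $L$ and $E_1$ surrounds $O$. Put
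$$h=(\Psi,\Phi):M\to T:=S^1\times S^1,$$
and write points of $T$ as $y=(\varphi,t)$. The following properties are immediate.

- The map $h$ restricts to $n$-sheeted coverings $E_0\to T$ and $E_1\to T$.
- The tubes are recovered by coning off the circles $\Phi=\text{const}$ in $E_0$ and the circles $\Psi=\text{const}$ in $E_1$.
- Both $\Psi$ and $\Phi$ fibre $M$ over $S^1$. We call their fibres $F_\varphi$ and $S_t$.
- Each $S_t$ is a disc with $n$ holes. The function $\Psi$ increases strictly in the counterclockwise direction along each boundary circle, by $2\pi$ around each hole and by $2\pi n$ around the outer circle.

Orient the level curves of $\Psi|S_t$ so that larger values lie on their left. They enter $S_t$ along $E_0$ and leave along $E_1$. So for a regular value $y$, the fibre $h^{-1}(y)$ consists of a system $A_y$ of $n$ arcs, one from each hole to the outer circle, and possibly some circles. Following the arcs gives a bijection
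$$\sigma_y:E_0\cap h^{-1}(y)\longrightarrow E_1\cap h^{-1}(y).$$
This is the *matching*. It is an isomorphism between the coverings $E_0$ and $E_1$ over the set of regular values.

If $g$ is a monotone loop with $1<|\lambda_j|<2$ for all $j$, then $M_g=\{1\le|g|\le2\}$ has all the properties listed. We use it as the manifold $M$ for $(L_g,\Psi_g)$.

**Lemma 2.** *Let $(L,\Psi)$ and $(L',\Psi')$ satisfy* (B1) *with the standard unbook. Suppose that the coverings $E_i$ and $E_i'$ are identified, for $i=0,1$. Suppose also that $\sigma=\sigma'$ on an open set $G\subset T$ of common regular values that meets every circle $t=\mathrm{const}$. Then $L$ and $L'$ are isotopic through closed braids.*

*Proof.* Let $y=(\varphi,t)\in G$. The systems $A_y\subset S_t$ and $A'_y\subset S'_t$ join the same pairs of boundary points, and cutting along either leaves a disc. So there is a homeomorphism $H_y:S_t\to S_t'$ that is the given identification on the boundary and takes $A_y$ to $A'_y$. By the Alexander trick, it is unique up to isotopy rel boundary.

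This isotopy class depends only on $t$. Indeed, let $\tilde y=(\tilde\varphi,t)$ be another point of $G$. Distinct levels are disjoint, so both $H_y(A_{\tilde y})$ and $A'_{\tilde y}$ lie in the disc obtained by cutting $S'_t$ along $A'_y$. They are systems of disjoint arcs joining the same pairs of boundary points of this disc. They are therefore ambient isotopic rel boundary, and so $H_y$ is isotopic to $H_{\tilde y}$.

Since $G$ is open, we can divide the $t$-circle into intervals on each of which a single value of $\varphi$ can be used. On such an interval the arcs move by isotopy, so $H_{(\varphi,t)}$ can be chosen continuously in $t$. At a common endpoint of two intervals the two choices are isotopic rel boundary. Inserting these isotopies gives a homeomorphism $H:M\to M'$ that preserves $\Phi$ and is the given identification on the boundary.

By coning, $H$ extends to a homeomorphism of $S^3$ that preserves every page of the unbook and takes $L$ to $L'$. Its restrictions to the closed pages form a loop of orientation-preserving homeomorphisms of the disc, all with the same boundary values. By the Alexander trick, this loop is homotopic to the constant loop at the identity. Hence $L$ and $L'$ are freely homotopic as loops of $n$-point configurations in the open disc. ∎

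## 4. Where the matching jumps

**Lemma 3.** *Every simple closed curve $\gamma\subset h^{-1}(\varphi,t)$ bounds a disc in $S_t$ and a disc in $F_\varphi$.*

*Proof.* Choose a regular value $(\tilde\varphi,t)$ with $\tilde\varphi\ne\varphi$. Its arcs miss $\gamma$ and join every hole of $S_t$ to the outer circle. So $\gamma$ encloses no hole, and it bounds a disc in $S_t$.

In particular $\gamma$ is null-homotopic in $M$. A fibre of a bundle over $S^1$ is $\pi_1$-injective, so $\gamma$ is null-homotopic in $F_\varphi$. Being simple, it bounds a disc there. ∎

Perturb $\Psi$ slightly in the interior of $M$ so that the family $\Psi|S_t$ satisfies (G). It is still an open book with binding $L$ satisfying (B1).

Call a curve in $T$ *monotone* if it is locally a graph $\varphi=f(t)$ with $f'\neq0$. By (1), nondegenerate critical points have monotone curves of critical values. Over a small disc in $T$ we trivialise $E_0$ and $E_1$, so that matchings at different points can be compared.

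**Proposition 4.** *After a change inside finitely many arbitrarily small discs, $\sigma$ extends to an isomorphism $E_0\to E_1$ over $T\setminus\Delta$. Here $\Delta$ is a finite union of immersed monotone closed curves, with only transverse double points, and the following hold.*

(a) *Across $\Delta$, the matching changes by a transposition.*

(b) *At a double point, the branches can be named lower and upper so that the four nearby matchings are*
$$\sigma_{ij}=b^{\,j}\,\sigma_{00}\,a^{\,i},\qquad i,j\in\{0,1\}.$$
*Here $i$ records the side of the lower branch and $j$ the side of the upper branch. The maps $a$ and $b$ are transpositions of the sheets of $E_0$ and $E_1$ respectively.*

(c) *The number $k$ of strands of $\Delta$ over the $t$-circle is at most $n-1$.*

*Proof.* We examine $\sigma$ near a critical value $y=(\varphi_0,t_0)$.

An extremum only creates or removes a circle, so it does not affect $\sigma$. Near a birth–death value, the critical values form a cusp with two complementary regions. These regions are adjacent along the branch of extrema, so $\sigma$ is constant there.

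In all other cases, disregard the circles and isolated points of $h^{-1}(y)$. What remains is a directed graph with sources on $E_0$, sinks on $E_1$, and at most two saddles. Each saddle has two incoming and two outgoing half-edges, which alternate around it. Nearby regular fibres arise by smoothing each saddle, that is, by pairing its incoming with its outgoing half-edges. The two smoothings correspond to the two sides of that saddle's curve of critical values.

If an edge runs from a saddle to itself, then both smoothings lead the other incoming half-edge to the other outgoing one. Such a saddle does not affect $\sigma$, and we erase it together with that edge. Repeat this if necessary. If no saddle remains, $\sigma$ is constant near $y$. Three cases are left.

**Case 1: one saddle.** Its incoming edges start on $E_0$ and its outgoing edges end on $E_1$. So $\sigma$ changes by a transposition across a monotone arc.

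**Case 2: two saddles $p,q$, with no edge from $q$ to $p$.** Both edges entering $p$ start on $E_0$. Changing the smoothing at $p$ therefore precomposes $\sigma$ with the transposition $a$ of their starting points. Likewise both edges leaving $q$ end on $E_1$. Changing the smoothing at $q$ postcomposes $\sigma$ with the transposition $b$ of their endpoints. This is (b), with the curve of $p$ as the lower branch.

**Case 3: two saddles $p,q$, with edges in both directions.** If a third edge joins $p$ and $q$, their component contains at most one source, and $\sigma$ is constant near $y$. Otherwise the two edges form a simple closed curve $\gamma$, and the other four edges at $p$ and $q$ run to $\partial M$.

Call a smoothing *closed* if it pairs the two half-edges of $\gamma$, and *open* otherwise. The strand arriving at $p$ from $E_0$ leaves for $E_1$ at $p$, unless both smoothings are open, in which case it leaves at $q$. The curves $\varphi=f_p(t)$ and $\varphi=f_q(t)$ divide a neighbourhood of $y$ into four sectors. Let $Q$ be the sector where both smoothings are open. Then $\sigma$ jumps exactly along $\partial Q$, by a transposition.

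By Lemma 3, $\gamma$ bounds a disc in $S_{t_0}$. The other four edges reach $\partial M$, so they lie outside this disc. At each saddle, the disc therefore occupies just the corner between the two half-edges of $\gamma$. Just inside $\gamma$, the function $\Psi-\varphi_0$ is nonzero and so has constant sign. Moving $\varphi$ in the direction of that sign closes both saddles, and moving it the other way opens both. Consequently
$$Q=\{\varphi>\max(f_p,f_q)\}\quad\text{or}\quad Q=\{\varphi<\min(f_p,f_q)\}.$$

By (1) and Lemma 3, the same argument applies to $\Phi-t_0$ on $F_{\varphi_0}$. So we can also enter $Q$ from $y$ by changing only $t$. This forces $f_p'$ and $f_q'$ to have the same sign.

We can therefore round the corner of $\partial Q$, inside an arbitrarily small disc, to obtain a monotone arc. We move the jump of $\sigma$ to this arc.

After these finitely many roundings, the jump set $\Delta$ is locally empty, a monotone arc, or a crossing as in Case 2. This proves everything except (c).

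For (c), choose a circle $t=\mathrm{const}$ that misses the exceptional values and the small discs. Its $k$ points on $\Delta$ come from saddles as in Case 1, on distinct levels of $\Psi|S_t$. The two outgoing edges of each saddle form an arc with both ends on the outer circle. These $k$ disjoint arcs cut the disc $S_t$, with its holes filled in, into $k+1$ discs.

Around the boundary of each of these discs, $\Psi$ is constant on the arcs and strictly increasing elsewhere. So it has degree at least $1$ there. The degrees sum to $n$, and hence $k+1\le n$. ∎

## 5. From the matching to polynomials

Let $\sigma$ and $\Delta$ be as in Proposition 4.

### Gluing a covering

Identify $T\times(0,\infty)$ with $\mathbb C^*\times S^1$ by $(\varphi,t,r)\mapsto(re^{i\varphi},t)$, and think of $r$ as height. Lift $\Delta$ to a link $C\subset T\times(1,2)$, putting the lower branch below the upper one at each double point. Define open sets
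$$U_0=\{(y,r): \{y\}\times(0,r]\text{ misses }C\},\qquad U_1=\{(y,r):\{y\}\times[r,\infty)\text{ misses }C\}.$$
Their intersection is $(T\setminus\Delta)\times(0,\infty)$. Pull back $E_0$ to $U_0$ and $E_1$ to $U_1$, and glue them over the intersection by $\sigma$.

This gives an $n$-sheeted covering of $U_0\cup U_1$. That set is the complement of $C$ and of one vertical segment between the two branches at each double point. A small horizontal circle around such a segment passes over the lower branch within $U_1$, and under the upper branch within $U_0$. By (b), its monodromy is
$$(\sigma_{01}^{-1}\sigma_{11})(\sigma_{10}^{-1}\sigma_{00})=a\cdot a=1.$$
So the covering extends across the segments, to a covering
$$N\longrightarrow(\mathbb C^*\times S^1)\setminus C.$$

### Each slice is a polynomial

Fix $t$, and consider the slice $N_t\to\mathbb C^*\setminus C_t$. Its monodromy around $0$ is trivial, because $\Psi$ has degree one around each hole of $S_t$. Its monodromy around $\infty$ is an $n$-cycle, because $\Psi$ has degree $n$ on the outer circle. By (a), its monodromy around each of the $k$ points of $C_t$ is a transposition.

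Pull back the complex structure and fill in the punctures. The result is a compact Riemann surface, connected because of the $n$-cycle. By the Riemann–Hurwitz formula and (c), its Euler characteristic is
$$2n-k-(n-1)=n+1-k\ge2.$$
So it is the Riemann sphere, and $k=n-1$. The covering map has a single pole. It is therefore a polynomial of degree $n$, whose critical values are the $n-1$ distinct nonzero points $\lambda_j(t)$ of $C_t$.

The set $E_1\cap\{\Psi=0\}$ consists of $n$ meridians of $O$, each mapped bijectively to the $t$-circle. Fix one of them. It selects a lift of the ray $[2,\infty)$ to $N_t$, continuously in $t\in S^1$. There is a unique affine coordinate $z$ in which the polynomial has the form
$$g_t(z)=z^n+a_{n-2}(t)z^{n-2}+\dots+a_0(t) \tag{2}$$
and $\arg z\to0$ along the selected lift. Indeed, the form (2) determines $z$ up to an $n$th root of unity, and the lift fixes that root. So $g_t$ is well defined for $t\in S^1$.

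### The loop is smooth

For polynomials of the form (2) with distinct critical points $c_1,\dots,c_{n-1}$, the critical values satisfy
$$\partial\lambda_j/\partial a_m=c_j^{\,m},\qquad 0\le m\le n-2.$$
This is an invertible Vandermonde matrix. So on a short interval $I$ around any $t_0$ there is a smooth family $P_t$ of the form (2), with $P_{t_0}=g_{t_0}$ and with critical values $\lambda_j(t)$.

Both $N$ and the map $(z,t)\mapsto(P_t(z),t)$ give coverings of
$$(\mathbb C^*\times I)\setminus C\;\cong\;(\mathbb C^*\setminus C_{t_0})\times I.$$
They are identified over $t_0$, and this identification extends over $I$. On each slice it is holomorphic, so it is a coordinate $z$ in which the covering map is $P_t$.

Along the selected lift, the limit of $\arg z$ is a multiple of $2\pi/n$ and is continuous in $t$. So it remains $0$. By uniqueness, $P_t=g_t$ on $I$, with the same coordinate $z$.

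Thus $g$ is a smooth loop, and the coordinates $z$ identify $N$ with the covering given by $\pi_g$. The loop is monotone, because the curves $(\arg\lambda_j(t),t)$ are the strands of $\Delta$. By §2, it satisfies (B4).

### The braid is the given one

The manifold $M_g=\{1\le|g|\le2\}$ has as its boundary the parts of $N$ over $T\times\{1\}\subset U_0$ and over $T\times\{2\}\subset U_1$. By construction these are $E_0$ and $E_1$.

For $y\notin\Delta$, the fibre of $(\arg g,\Phi):M_g\to T$ is regular and consists of the $n$ lifts of $\{y\}\times[1,2]$. By the definition of the gluing, these lifts join each point $x\in E_0$ over $y$ to $\sigma_y(x)$.

So the matchings of $(L,\Psi)$ and $(L_g,\Psi_g)$ agree at every regular value of $h$ outside the small closed discs of Proposition 4. These values form an open set. It meets every circle $t=\mathrm{const}$, since the discs are small and each circle contains only finitely many critical values.

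By Lemma 2, $L$ is isotopic to $L_g$ through closed braids. Extending this to an ambient isotopy carries the given open book to one satisfying (B4).

### Conclusion

We have proved
$$\text{(B1)}\Rightarrow\text{(B4)},\qquad \text{(B4)}\Rightarrow\text{(B2)}\Rightarrow\text{(B1)},\qquad \text{(B4)}\Rightarrow\text{(B3)}\Rightarrow\text{(B1)}.$$
At every step the binding moved either through closed braids or together with the unbook. So the conjugacy class of the braid is unchanged. This proves Theorem 1. ∎

**Remark.** An isotopy through closed braids extends to an ambient isotopy that fixes $O$ and preserves each page of the unbook. Transporting $\Psi_g$ back along it gives an open book with binding exactly $L$ that is mutually braided with $(O,\Phi)$. By (U), it is isotopic to $\Psi$. This recovers Rampichini's theorem in the form quoted in [Bo], where only the pages move.
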